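\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\etal}{\emph{et~al.}\xspace}
\newcommand{\flp}{\mbox{\rm FLP}\xspace}
\newcommand{\mflp}{\mbox{\rm MFLP}\xspace}
\newcommand{\smflp}{\mbox{\rm SMFLP}\xspace}
\newcommand{\seflp}{\mbox{\rm E$^2$FLP}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sq}[1]{\lVert #1\rVert^2}

\begin{document}
\title{Balanced Neighborhoods in LP Rounding and a 1.771-Approximation for the
Squared Euclidean Facility Location Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A new rule for the iterative rounding of facility location programs is
introduced. Each facility selects the fractional facilities that may replace it
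by solving a convex quadratic program, which asks them to be close to it and also
to have their centroid close to it. For squared Euclidean connection costs, in
any dimension, the resulting algorithm preserves the opening probability of every
facility and multiplies the connection cost of every city by at most $8/3$ in
expectation. The best previous factor was $11/3$. We derive a deterministic
$1.771$-approximation for the Squared Euclidean Facility Location Problem
(\seflp). Fernandes, Meira, Miyazawa, and Pedrosa obtained the factor $2.04$,
which is optimal for general squared metrics, and asked whether it can be improved
for the \seflp; recent work on $k$-means implies the factor $1.991$. We also prove
that no rounding that preserves the expected opening cost can replace $8/3$ by a
constant smaller than~$2$.
\end{abstract}

\section{Introduction}

An instance of the {\sc Facility Location Problem} (\flp) has a finite set $C$ of
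\emph{cities}, a finite set $F$ of \emph{facilities}, an opening cost $f_i\ge0$
for each facility $i$, and a connection cost $c_{ij}\ge0$ for each facility $i$
and city $j$. For a nonempty $S\subseteq F$, write $f(S)=\sum_{i\in S}f_i$ and
$c(S,j)=\min_{i\in S}c_{ij}$. The goal is to minimize $f(S)+\sum_{j\in C}c(S,j)$.

In the {\sc Metric FLP} (\mflp), the connection costs are distances in a metric
space. Guha and Khuller~\cite{GK} showed that it is hard to approximate this
problem within a factor below $1.463\ldots$, the solution of
$\gamma=1+2e^{-\gamma}$. For many years the best algorithm was the
$1.488$-approximation of Li~\cite{Li}. A recent preprint of OpenAI on
$k$-median~\cite{OAI} comes arbitrarily close to the lower bound, and Hajiaghayi,
Mahdian, and Mirrokni~\cite{HMM} attain it. For Euclidean distances, Lee and
Shin~\cite{LS} gave the first guarantee that is hard to obtain in general metrics,
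and Byrka \etal~\cite{B2} gave a $1.4561$-approximation.

In the {\sc Squared Metric FLP} (\smflp), the connection costs are squares of
distances. Fernandes, Meira, Miyazawa, and Pedrosa~\cite{FMMP} analyzed the
algorithm of Chudak and Shmoys~\cite{CS} on such instances. They proved that, for
$\gamma\ge2.005$, it multiplies the opening cost of an optimal fractional solution
by $\gamma$ and its connection cost by at most $1+8e^{-\gamma}$. This gives a
factor of about $2.04$, and they showed that a smaller factor for the \smflp would
imply $\mathrm{P}=\mathrm{NP}$.

The case that motivated their work is the {\sc Squared Euclidean FLP} (\seflp),
considered earlier by Jain and Vazirani~\cite{JV}. Here each city or facility $v$
has a position $p_v$ with rational coordinates, the dimension is part of the
input, and $c_{ij}=\sq{p_i-p_j}$. The hardness result of~\cite{FMMP} does not cover
this case, and that paper ends by asking whether the \seflp admits a factor
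strictly below $2.04$.

The closest later results concern Euclidean $k$-means, whose Lagrangian relaxation
is the \seflp with uniform opening costs. In that setting one looks for a
\emph{Lagrangian multiplier preserving} (LMP) algorithm, which loses nothing in the
opening cost, and measures its loss in the connection cost. Anand
\etal~\cite{Anand} obtained the LMP factor $3+\ln2$ by dual fitting. Byrka, Guo,
Hu, Li, Wan, and Wang~\cite{B1} obtained $11/3$ by iterative randomized rounding,
and this was turned into an $(11/3+\varepsilon)$-approximation for $k$-means
in~\cite{B2}. The rounding of~\cite{B1} preserves each opening probability, so it
also works with nonuniform costs. Followed by the standard augmentation
step~\cite{CG,GK,MYZ}, it yields a $1.991$-approximation for the \seflp. We have
not seen this consequence stated, but it already answers the question above, and
we take it as the best previous factor.

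In this paper, we reduce the LMP factor for squared Euclidean costs from $11/3$
to $8/3$. As a consequence, for every $\gamma\ge1$, one can multiply the
fractional opening cost by at most $\gamma$ and the fractional connection cost by
at most
\[
 1+\tfrac53e^{1-\gamma}\ <\ 1+4.54\,e^{-\gamma}.
\]
Balancing the two factors gives a deterministic $1.771$-approximation for the
\seflp. In the other direction, we show that the LMP factor of any rounding is at
least~$2$. Thus the factor $1+2/e$, which is attainable for metric
costs~\cite{HMM,OAI}, is out of reach of LP rounding for squared Euclidean costs.

Our algorithm follows the framework of~\cite{B1}. Facilities are opened at random,
one at a time, and a fractional facility is deleted when a member of its
\emph{neighborhood} is opened. In~\cite{B1,B2}, the neighborhood of a facility is
the unit of fractional opening nearest to it, and in~\cite{HMM,OAI} the weight of
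a neighbor decreases gradually with its distance. We add two ingredients. The
first is a neighborhood that depends on directions as well as on distances. It
was suggested by Ball's theorem that Hilbert space has Markov type~2~\cite{Ball},
by which three steps of a stationary reversible random walk cost on average at
most three times one step, rather than nine times. Our proofs do not use that
theorem. The second ingredient is an inequality showing that these neighborhoods
can be expensive for a city only if they differ substantially from one another. In
that case the facilities serving the city tend not to be deleted together, and the
analysis gains from this.

Section~\ref{sec:rounding} describes the rounding algorithm, gives a short
analysis with factor $37/12$, and then improves it to $8/3$.
Section~\ref{sec:augment} derives the approximation for the \seflp. The lower
bound is proved in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion}
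lists what remains open.

\section{A new rounding algorithm}\label{sec:rounding}

We work with the usual relaxation of the \flp:
\begin{equation}\label{lp}
\begin{array}{lll}
\min & \sum_{i\in F}f_iy_i+\sum_{j\in C}\sum_{i\in F}c_{ij}x_{ij}\\[2pt]
\mbox{s.t.} & \sum_{i\in F}x_{ij}=1 & \forall\,j\in C\\[2pt]
 & 0\le x_{ij}\le y_i\le1 & \forall\,i\in F,\ j\in C.
\end{array}
\end{equation}
Assume $C\neq\emptyset$ and fix a feasible solution $(x^*,y^*)$. Let
$F^*=\sum_if_iy^*_i$, $C^*_j=\sum_ic_{ij}x^*_{ij}$, and $C^*=\sum_jC^*_j$.

The \emph{centroid} of a nonzero vector $g\in\mathbb{R}_+^F$ is
$\mu(g)=\sum_hg_hp_h/\sum_hg_h$. We write $a_+=\max(a,0)$. The total variation
distance between probability vectors $g$ and $g'$ is
\[
 \Delta(g,g')=\sum_h(g_h-g'_h)_+=\sum_h\max(g_h,g'_h)-1=1-\sum_h\min(g_h,g'_h).
\]

Consider $y\in[0,1]^F$ with $\sum_hy_h\ge1$, and a facility $i$ with $y_i>0$. A
\emph{balanced neighborhood} of $i$ is an optimal solution $g$ of
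\begin{equation}\label{qp}
\begin{array}{lll}
\min & \sum_hg_h\sq{p_h-p_i}+\frac23\,\big\lVert\sum_hg_hp_h-p_i\big\rVert^2\\[2pt]
\mbox{s.t.} & \sum_hg_h=1\\[2pt]
 & 0\le g_h\le y_h & \forall\,h\in F
\end{array}
\end{equation}
that satisfies $g_i=y_i$. Without the second term of the objective, this would be
the neighborhood used in~\cite{B1}. Program~\eqref{qp} is a convex quadratic
program with rational data, so an exact optimal solution $g$ can be found in
polynomial time~\cite{KTK}. If $g_i<y_i$, we multiply $g$ by $1-\varepsilon$ and
add $\varepsilon$ to its $i$th entry, where $\varepsilon=(y_i-g_i)/(1-g_i)$. The
new vector is feasible, its $i$th entry is $y_i$, and the two terms of the
objective are multiplied by $1-\varepsilon$ and $(1-\varepsilon)^2$. Hence it is a
balanced neighborhood.

The algorithm is given next. Its main loop is adapted from~\cite{B1}, with the
stopping rule and last step of~\cite{HMM}.

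\paragraph{Algorithm $R$ $(F,p,y^*)$}
\begin{enumerate}
\item Set $y:=y^*$ and $S:=\emptyset$. A facility $i$ is \emph{alive} while
$y_i>0$, and \emph{deleting} it means setting $y_i:=0$. Let $Y$ denote the current
value of $\sum_iy_i$.
\item While $Y\ge1$:
 \begin{enumerate}
 \item Compute a balanced neighborhood $g^i$ of each alive facility $i$.
 \item Choose a facility $h$ with probability $y_h/Y$, and then $u$ uniformly in
 $[0,y_h)$.
 \item Add $h$ to $S$, and delete every alive facility $i$ with $g^i_h>u$.
 \end{enumerate}
\item Add at most one more facility to $S$, choosing facility $i$ with probability
$y_i$ and none with probability $1-Y$. Return $S$.
\end{enumerate}

Since $g^h_h=y_h$, the chosen facility is always deleted, so there are at most
$|F|$ iterations. There is at least one, because $Y\ge1$ at the start. Each entry
$y_i$ is always $y^*_i$ or $0$, and an iteration has $O(|F|^2)$ distinct outcomes,
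with rational probabilities. Thus the algorithm runs in polynomial time.

\begin{lemma}\label{lem:marginal}
In an iteration of Step~2, an alive facility $i$ is deleted with probability
$1/Y$, and at least one of two alive facilities $i$ and $k$ is deleted with
probability $(1+\Delta(g^i,g^k))/Y$. The returned set contains each facility $i$
with probability $y^*_i$.
\end{lemma}
\begin{proof}
The first two probabilities are $\sum_hg^i_h/Y$ and $\sum_h\max(g^i_h,g^k_h)/Y$.
An alive facility $i$ enters $S$ with probability $y_i/Y$, and the expected
decrease of $y_i$ is also $y_i/Y$. So an iteration preserves the expectation of
$y_i+\mathbf{1}[i\in S]$. When Step~3 begins, this quantity is the conditional
probability that $i$ is in the returned set.
\end{proof}

For the rest of this section we fix a city $j$ and write $c_i=c_{ij}$. Between
iterations, let $x_i=x^*_{ij}$ if $i$ is alive and $x_i=0$ otherwise, so that
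$x\le y$. Let $b=c(S,j)$, with $b=\max_ic_i$ while $S$ is empty, and define
\[
 m=\sum_ix_i,\qquad V=\sum_ix_ic_i,\qquad P=\frac12\sum_{i,k}x_ix_k\sq{p_i-p_k}.
\]
For constants $\alpha,\beta\ge0$, the \emph{potential} of the city is
\[
 \Phi=(1-m)\,b+(1+\alpha)V+\beta P.
\]
The case $\beta=0$ is the potential of~\cite{B1}. Other terms that are quadratic
in $x$ have been used for metric costs in~\cite{B2,HMM,OAI}. Denote by $\Phi'$ the
potential after one more iteration. We call $(\alpha,\beta)$ \emph{admissible} if
$\E[\Phi']\le\Phi$ in every state with $Y\ge1$.

\begin{lemma}\label{lem:admissible}
If $(\alpha,\beta)$ is admissible, then the set returned by Algorithm~$R$
satisfies $\E[c(S,j)]\le(1+\alpha+\beta)\,C^*_j$.
\end{lemma}
\begin{proof}
At the start, $m=1$, $V=C^*_j$, and $P=V-\sq{\mu(x)-p_j}\le V$. So the initial
potential is at most $(1+\alpha+\beta)C^*_j$, and the same bound holds for the
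expected potential when Step~3 begins. Given the state at that moment, the
expected final connection cost is
\[
 b+\sum_iy_i\big(\min(b,c_i)-b\big)\le b+\sum_ix_i(c_i-b)=(1-m)b+V\le\Phi.\qedhere
\]
\end{proof}

\subsection{A first analysis}

Fix a state with $Y\ge1$. If $m=0$, then $\Phi=b$, which cannot increase. So assume
that $m>0$, and let $\pi=x/m$. Everything defined so far is invariant under
translations, so we place the origin at $\mu(\pi)$. Let $w$ be the position of the
city and let $\sigma^2=\sum_i\pi_i\sq{p_i}$. Then
\begin{equation}\label{eq:VP}
 \sum_i\pi_ip_i=0,\qquad V=m(\sigma^2+\sq{w}),\qquad P=m^2\sigma^2.
\end{equation}

The neighborhood $g^i$ has mass one, whereas $x$ has mass $m$. To compare them, we
trim $g^i$ where it exceeds $x$. Let
\[
 d_i=\sum_h(x_h-g^i_h)_+\qquad\mbox{and}\qquad
 \ell_i=\sum_h(g^i_h-x_h)_+=d_i+1-m.
\]
Let $\omega_i=d_i/\ell_i$, with $\omega_i=1$ if $\ell_i=0$, and define $\nu^i$ by
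\begin{equation}\label{eq:trim}
 m\,\nu^i_h=\min(g^i_h,x_h)+\omega_i\,(g^i_h-x_h)_+ .
\end{equation}
The right-hand side is at most $g^i_h$, and its sum over $h$ is $(m-d_i)+d_i=m$.
So $\nu^i$ is a probability vector with $m\nu^i\le g^i$. We will use its moments
and their averages:
\[
 \delta_i=\sum_h\nu^i_hp_h,\qquad s_i=\sum_h\nu^i_h\sq{p_h},\qquad
 \bar\delta=\sum_i\pi_i\delta_i,\qquad \xi=\sum_i\pi_is_i-\sigma^2,
\]
\[
 X=\sum_i\pi_i\ip{p_i}{\delta_i}=\sum_i\pi_i\ip{p_i}{\delta_i-\bar\delta},\qquad
 D=\sum_i\pi_i\sq{\delta_i-\bar\delta}.
\]
Finally, the disagreement among the neighborhoods is measured by
\[
 T=\frac12\sum_{i,k}\pi_i\pi_k\sq{p_i-p_k}\,\Delta(g^i,g^k).
\]

\begin{lemma}\label{lem:drift}
$\displaystyle \frac{Y}{m^2}\,\E[\Phi'-\Phi]\ \le\
\xi-2\ip{w}{\bar\delta}-\frac{\alpha}{m}\big(\sigma^2+\sq{w}\big)-\beta\sigma^2-\beta T.$
\end{lemma}
\begin{proof}
If $h$ is chosen, then $b$ becomes $b_h=\min(b,c_h)$, and $i$ is deleted with
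probability $g^i_h/y_h$. Hence $Y$ times the expected change of $(1-m)b$ equals
\begin{equation}\label{eq:backup}
 (1-m)\sum_hy_h(b_h-b)+\sum_ix_i\sum_hg^i_hb_h .
\end{equation}
As $b_h\le b$ and $x\le y$, we have
$\sum_hy_h(b_h-b)\le\sum_hx_h(b_h-b)\le V-mb$. Next, split $g^i$ into $m\nu^i$ and a
nonnegative remainder of mass $1-m$. Using $b_h\le c_h$ on the first part and
$b_h\le b$ on the second, we get
$\sum_hg^i_hb_h\le m\sum_h\nu^i_hc_h+(1-m)b$. The terms with $b$ cancel,
so~\eqref{eq:backup} is at most
\[
 (1-m)V+m^2\sum_i\pi_i\big(s_i-2\ip{w}{\delta_i}+\sq{w}\big)
 =V+m^2\big(\xi-2\ip{w}{\bar\delta}\big).
\]
By Lemma~\ref{lem:marginal}, $Y$ times the expected change of $V$ is $-V$, and $Y$
times the expected change of $P$ is $-P-m^2T$. It remains to add the three
contributions, with coefficients $1$, $1+\alpha$, and $\beta$, and to
apply~\eqref{eq:VP}.
\end{proof}

The next lemma is the only place where the objective of program~\eqref{qp} is
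used.

\begin{lemma}\label{lem:balance}
$\displaystyle \xi\ \le\ \frac{10}3X-\frac43\big(D+\sq{\bar\delta}\big)+\frac{1-m}3\,\sigma^2.$
\end{lemma}
\begin{proof}
Since $\sum_i\pi_i\sq{\delta_i}=D+\sq{\bar\delta}$, it suffices to prove, for each
alive $i$, that
\begin{equation}\label{eq:one}
 s_i-\sigma^2\le\frac{10}3\ip{p_i}{\delta_i}-\frac43\sq{\delta_i}+\frac{1-m}3\,\sigma^2 .
\end{equation}
If $d_i=0$, then $\nu^i=\pi$, so $s_i=\sigma^2$ and $\delta_i=0$,
and~\eqref{eq:one} holds. Assume that $d_i>0$, and write $g=g^i$.

Let $z=\frac53p_i-\frac23\mu(g)$. At $g$, the partial derivative of the objective
of~\eqref{qp} with respect to $g_h$ is $\sq{p_h}-2\ip{z}{p_h}+\sq{p_i}$. The vector
$g'=g+m(\pi-\nu^i)$ has sum one, and its entries
$g'_h=x_h+(1-\omega_i)(g_h-x_h)_+$ lie between $0$ and $\max(x_h,g_h)\le y_h$. So
$g'$ is feasible, and the derivative of the objective in the direction
$\pi-\nu^i$ is nonnegative. This means that
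\begin{equation}\label{eq:first-order}
 s_i-\sigma^2\le2\ip{z}{\delta_i}.
\end{equation}

Let $o$ be the centroid of $(g-x)_+$. The remainder $g-m\nu^i$ is a multiple of
$(g-x)_+$ and has mass $1-m$, so
$\mu(g)=m\delta_i+(1-m)o=\delta_i-(1-m)(\delta_i-o)$.
Now~\eqref{eq:first-order} reads
\[
 s_i-\sigma^2\le\frac{10}3\ip{p_i}{\delta_i}-\frac43\sq{\delta_i}
 +\frac43(1-m)\ip{\delta_i-o}{\delta_i},
\]
and we only need to show that $\ip{\delta_i-o}{\delta_i}\le\sigma^2/4$.

Let $t=d_i/m$. If $t=1$, then $\delta_i=o$ and we are done. Otherwise, let $q$ and
$r$ be the centroids of $\min(g,x)$ and $(x-g)_+$. These two vectors add up to $x$
and have masses $(1-t)m$ and $tm$. Therefore $(1-t)q+tr=0$ and, by convexity,
$(1-t)\sq{q}+t\sq{r}\le\sigma^2$. By~\eqref{eq:trim}, we have
$\delta_i=(1-t)q+to$. It follows that $\delta_i-o=(1-t)(q-o)$ and
$\delta_i=t(o-r)$. Using $4\ip{v}{v'}\le\sq{v+v'}$, we conclude that
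\[
 4\ip{\delta_i-o}{\delta_i}=4t(1-t)\ip{q-o}{o-r}\le t(1-t)\sq{q-r}
 =(1-t)\sq{q}+t\sq{r}\le\sigma^2.\qedhere
\]
\end{proof}

For every real $A$ and every $B>0$, completing the square in each term of the sums
that define $X$ and $D$ gives
\begin{equation}\label{eq:square}
 AX-BD\le\frac{A^2}{4B}\,\sigma^2 .
\end{equation}
This is already enough to improve on $11/3$. Indeed, Lemma~\ref{lem:balance}
and~\eqref{eq:square} imply
\[
 \xi-2\ip{w}{\bar\delta}\le\Big(\frac{25}{12}+\frac{1-m}3\Big)\sigma^2+\frac34\sq{w}.
\]
Since $T\ge0$ and $1/m\ge2-m$, Lemma~\ref{lem:drift} shows that $(3/4,4/3)$ is
admissible. The resulting factor is $37/12<3.09$.

\subsection{An improved analysis}

The first analysis ignores $T$. By Lemma~\ref{lem:balance}, the excess $\xi$ can be
large only if $X$ is large, that is, only if the centroid $\delta_i$ follows the
position $p_i$. We now show that this forces the neighborhoods to disagree. First
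we check that trimming does not move them apart.

\begin{lemma}\label{lem:contract}
For all alive facilities $i$ and $k$, we have
$m\,\Delta(\nu^i,\nu^k)\le\Delta(g^i,g^k)$.
\end{lemma}
\begin{proof}
Since $\Delta$ is symmetric, we may assume that $\omega_i\le\omega_k$. For each
$h$, the function $\varphi_h(a)=\min(a,x_h)+\omega_i(a-x_h)_+$ is nondecreasing and
1-Lipschitz. By~\eqref{eq:trim},
\[
 m(\nu^i_h-\nu^k_h)\le\varphi_h(g^i_h)-\varphi_h(g^k_h)\le(g^i_h-g^k_h)_+ .
\]
Take positive parts and sum over $h$.
\end{proof}

\begin{lemma}\label{lem:disagree}
For every real $\tau$, we have
$T\ge m\big(2\tau X-\tau^2(\sigma^2+\xi-\sq{\bar\delta})\big)$.
\end{lemma}
\begin{proof}
For $h\in F$ and $u\in[0,1)$, let $I=I(h,u)$ be the set of alive facilities $i$
with $\nu^i_h>u$. Consider the following functions of $(h,u)$:
\[
 \kappa=\sum_{i\in I}\pi_i,\qquad v=\sum_{i\in I}\pi_ip_i,\qquad
 M=\sum_{i\in I}\pi_i\sq{p_i}.
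\]
We abbreviate $\sum_h\int_0^1(\cdot)\,du$ by $\int(\cdot)$, and read
$\sq{v}/\kappa$ as zero when $\kappa=0$. We have $\int\mathbf{1}[i\in I]=1$, so
$\int M=\sigma^2$. Also, $\int\mathbf{1}[i,k\in I]=1-\Delta(\nu^i,\nu^k)$. By
Lemma~\ref{lem:contract},
\begin{align*}
 \frac Tm&\ge\frac12\sum_{i,k}\pi_i\pi_k\sq{p_i-p_k}\,\Delta(\nu^i,\nu^k)\\
 &=\sigma^2-\int\frac12\sum_{i,k\in I}\pi_i\pi_k\sq{p_i-p_k}
 \ =\ \int M-\int\kappa\Big(M-\frac{\sq{v}}{\kappa}\Big)
 \ \ge\ \int\frac{\sq{v}}{\kappa}.
\end{align*}
The last step uses $\kappa\le1$ and $M\ge\sq{v}/\kappa$, which is the
Cauchy--Schwarz inequality. Expanding $\sq{v-\tau\kappa(p_h-\bar\delta)}\ge0$, we
obtain
\[
 \frac{\sq{v}}{\kappa}\ge2\tau\ip{v}{p_h-\bar\delta}-\tau^2\kappa\sq{p_h-\bar\delta}.
\]
The lemma follows by integrating this inequality, because
\begin{align*}
 \int\ip{v}{p_h-\bar\delta}&=\sum_i\pi_i\sum_h\nu^i_h\ip{p_i}{p_h-\bar\delta}=X,\\
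 \int\kappa\sq{p_h-\bar\delta}&=\sum_i\pi_i\sum_h\nu^i_h\sq{p_h-\bar\delta}
 =\sigma^2+\xi-\sq{\bar\delta}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:main}
The pair $(\alpha,\beta)=(5/8,\,25/24)$ is admissible.
\end{lemma}
\begin{proof}
Let $\theta=\beta m/9=25m/216$. Lemma~\ref{lem:disagree} with $\tau=1/3$ gives
$\beta T\ge6\theta X-\theta(\sigma^2+\xi-\sq{\bar\delta})$. Thus, by
Lemma~\ref{lem:drift},
\[
 \frac{Y}{m^2}\,\E[\Phi'-\Phi]\le(1+\theta)\xi-6\theta X
 +\Big(\theta-\frac{25}{24}-\frac5{8m}\Big)\sigma^2
 -\theta\sq{\bar\delta}-2\ip{w}{\bar\delta}-\frac5{8m}\sq{w}.
\]
After replacing $\xi$ by the bound of Lemma~\ref{lem:balance}, the right-hand side
becomes $Q_1-Q_2$, where
\begin{align*}
 Q_1&=\Big(6-\frac83(1+\theta)\Big)X-\frac43(1+\theta)D
 +\Big(\frac{(1+\theta)(1-m)}3+\theta-\frac{25}{24}-\frac5{8m}\Big)\sigma^2,\\
 Q_2&=\frac{4+7\theta}3\sq{\bar\delta}+2\ip{w}{\bar\delta}+\frac5{8m}\sq{w}.
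\end{align*}
The quadratic form $Q_2$ is nonnegative, since
\[
 \frac{4+7\theta}3\cdot\frac5{8m}=\frac5{6m}+\frac{875}{5184}>\frac56+\frac16=1 .
\]
By~\eqref{eq:square}, the first two terms of $Q_1$ add up to at most
$\big(\frac{27}{4(1+\theta)}-6+\frac43(1+\theta)\big)\sigma^2$. Hence
$Q_1\le\Gamma(m)\,\sigma^2$, where
\begin{equation}\label{eq:Gamma}
 \Gamma(m)=\frac{27}{4(1+\theta)}+\frac{(1+\theta)(8-m)}3-7-\frac{25}{24}-\frac5{8m}.
\end{equation}
A short calculation, given in Appendix~\ref{app:scalar}, shows that $\Gamma(m)<0$
for $0<m\le1$.
\end{proof}

Since $1+5/8+25/24=8/3$, Lemmas~\ref{lem:marginal}, \ref{lem:admissible},
and~\ref{lem:main} prove our rounding theorem.

\begin{theorem}\label{thm:rounding}
Given an instance of the \seflp and a feasible solution $(x^*,y^*)$ of
program~\eqref{lp}, Algorithm~$R$ returns in polynomial time a random set $S$ such
that, for every facility $i$ and city $j$,
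\[
 \Pr[i\in S]=y^*_i\qquad\mbox{and}\qquad\E[c(S,j)]\le\frac83\,C^*_j .
\]
\end{theorem}

In particular, take an optimal fractional solution of Euclidean $k$-means with a
given set of candidate centers. Algorithm~$R$ opens at most $k$ centers in
expectation, and its expected cost is at most $8/3$ times the optimum. This is the
guarantee proved in~\cite{B1} with the constant $11/3$.

\section{Augmentation and derandomization}\label{sec:augment}

Theorem~\ref{thm:rounding} places all of the loss on the connection cost. The
standard way to balance the two costs is to open additional
facilities~\cite{CG,GK,MYZ}. As in~\cite{HMM}, we sample them from the fractional
solution. This step is not new, and we include its short analysis for
completeness. Let $\gamma\ge1$.

\paragraph{Algorithm $RA(\gamma)$ $(F,p,y^*)$}
\begin{enumerate}
\item \emph{Rounding}: let $S$ be the set returned by Algorithm~$R$.
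\item \emph{Augmentation}: add each facility $i$ to $S$ independently with
probability $\min(1,(\gamma-1)y^*_i)$, and return the resulting set $S^+$.
\end{enumerate}

\begin{lemma}\label{lem:augment}
Fix a nonempty set $S$ and a number $\rho$ with $e^{1-\gamma}\le\rho\le1$. Then
the augmentation step gives $\E[f(S^+)]\le f(S)+(\gamma-1)F^*$ and, for every
city $j$,
\[
 \E[c(S^+,j)]\le\rho\,c(S,j)+(1-\rho)\,C^*_j .
\]
\end{lemma}
\begin{proof}
The first bound is immediate. For the second, give each facility $i$ an independent
exponential clock of rate $x^*_{ij}$, and let $A$ be the set of facilities whose
clocks ring by time $\ln(1/\rho)\le\gamma-1$. Facility $i$ belongs to $A$ with
probability at most $\min(1,(\gamma-1)y^*_i)$, so we can couple the two experiments
in such a way that $A\subseteq S^+$. The set $A$ is empty with probability $\rho$.
Given that it is not empty, the first clock to ring is that of $i$ with
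probability $x^*_{ij}$, and connecting $j$ to this facility has expected cost
$C^*_j$.
\end{proof}

Taking $\rho=e^{1-\gamma}$ and applying Theorem~\ref{thm:rounding}, we get the
following trade-off.

\begin{theorem}\label{thm:bifactor}
For every $\gamma\ge1$ and every instance of the \seflp, the set returned by
Algorithm~$RA(\gamma)$ satisfies, for every city $j$,
\[
 \E[f(S^+)]\le\gamma F^*\qquad\mbox{and}\qquad
 \E[c(S^+,j)]\le\Big(1+\frac53e^{1-\gamma}\Big)C^*_j .
\]
\end{theorem}

The two factors are equal at $\gamma\approx1.77095$. Both steps can be
derandomized by the method of conditional expectations.

\begin{theorem}\label{thm:approx}
There is a deterministic polynomial-time algorithm for the \seflp whose solution
costs at most $1.771$ times the optimal value of program~\eqref{lp}.
\end{theorem}
\begin{proof}
Let $(x^*,y^*)$ be optimal. Set $\gamma=1.771$ and $\rho=0.4626$, so that
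$e^{1-\gamma}=0.46255\ldots<\rho$ and $1+\frac53\rho=\gamma$. Let $\Phi_j$ be the
potential of city $j$ with the constants of Lemma~\ref{lem:main}, and consider
\[
 \Psi=f(S)+\sum_if_iy_i+\rho\sum_j\Phi_j .
\]
Initially $\Psi\le F^*+\frac83\rho\,C^*$. By Lemma~\ref{lem:main} and the proof of
Lemma~\ref{lem:marginal}, an iteration of Algorithm~$R$ does not increase $\Psi$ in
expectation. We compute $\Psi$ for each of its $O(|F|^2)$ outcomes and select the
smallest. In Step~3, we select the outcome that minimizes
$f(S)+\rho\sum_jc(S,j)$. The expectation of this quantity is at most $\Psi$, by the
proof of Lemma~\ref{lem:admissible}. We thus find a set $S$ with
$f(S)+\rho\sum_jc(S,j)\le F^*+\frac83\rho\,C^*$. By Lemma~\ref{lem:augment}, the
expected total cost after augmenting $S$ is at most
\[
 F^*+\tfrac83\rho\,C^*+(\gamma-1)F^*+(1-\rho)C^*=1.771\,(F^*+C^*).
\]
This expected cost is a multilinear function of the sampling probabilities, and it
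can be evaluated exactly by sorting, for each city, the facilities by connection
cost. So we can set the probabilities to $0$ or $1$, one at a time, without
increasing it.
\end{proof}

\section{A lower bound for LP rounding}\label{sec:lower}

We now show that the constant in Theorem~\ref{thm:rounding} cannot be made smaller
than $2$, by any algorithm. In our instances the facilities are the vertices of a
graph with no large cut, and the cities are the midpoints of its edges. The graph
is a sparse random sample of a Hamming graph. That sampling vertices roughly
preserves the maximum cut goes back to Feige and Schechtman~\cite{FS} and Barak
\etal~\cite{BHHS}. We prove the version that we need directly.

We use the symmetrization and contraction inequalities
(see~\cite[Chapter~11]{BLM}) in the following form. Let $W$ contain each element of
a finite set $\Omega$ independently with probability $q$, let $\epsilon_u$ be
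independent uniform signs, and let $\mathcal{K}\subseteq\mathbb{R}^\Omega$ be
nonempty and compact. Then
\begin{equation}\label{eq:rademacher}
 \E\max_{\psi\in\mathcal{K}}\sum_{u\in\Omega}(\mathbf{1}[u\in W]-q)\,|\psi_u|
 \le2\,\E\max_{\psi\in\mathcal{K}}\sum_{u\in W}\epsilon_u|\psi_u|
 \le2\,\E\max_{\psi\in\mathcal{K}}\sum_{u\in W}\epsilon_u\psi_u .
\end{equation}

\begin{lemma}\label{lem:graph}
For every $\eta\in(0,1)$ there is a graph with a nonempty edge set $H$, whose
vertices are placed at integer points of a Euclidean space, such that:
\begin{enumerate}
\item[(a)] the midpoint of each edge is at squared distance $1/2$ from its two ends,
and at least $5/2$ from every other vertex;
\item[(b)] $\sum_{uv\in H}\phi(u)\phi(v)\ge-\eta|H|$ for every function $\phi$ from
the vertices to $[-1,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose integers $t,d\ge2$, and then $L$, so that
\[
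 \frac4{\sqrt d}+\frac2{t-1}+\frac{d(t+1)}L\le\frac\eta2 .
\]
Let $\Omega=\{0,\dots,t\}^L$. Two words are adjacent if they differ in exactly one
coordinate. The adjacency matrix $A$ has row sums $tL$. Its eigenvalues lie in
$[-L,tL]$, as it is a sum of $L$ symmetric matrices with eigenvalues $t$ and $-1$.
Place each word at the concatenation of the indicator vectors of its letters, so
that squared distances are twice the Hamming distances.

Let $q=d/(tL)$ and $n=q|\Omega|$. Take independent random sets $W_1,\dots,W_t$,
each containing every word independently with probability $q$. The vertex set is
their disjoint union. A \emph{link} is a pair of vertices from different sets whose
words are adjacent. The expected number of links is $N=\binom t2nd$. The
\emph{line} of a link consists of the $t+1$ words that agree with its ends wherever
the ends agree with each other. Let $H$ be the set of links whose line carries no
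third vertex, and let $B$ be the number of remaining links. A union bound gives
$\E[B]\le t(t+1)qN=d(t+1)N/L$.

Let $uv\in H$. Any other vertex differs from both ends in some coordinate where
they agree, and from at least one end in the coordinate where they differ. So its
Hamming distances to $u$ and $v$ add up to at least $3$. By the parallelogram law,
its squared distance to the midpoint is at least $3-1/2$. This proves~(a).

For weight vectors $a_1,\dots,a_t\in\mathbb{R}_+^\Omega$, define
\[
 Z(a_1,\dots,a_t)=\max_{\phi_1,\dots,\phi_t\in[-1,1]^\Omega}\
 -\sum_{r<s}(a_r\phi_r)^{\top}A\,(a_s\phi_s),
\]
where $a_s\phi_s$ is the entrywise product. Let $Z_0$ be its value at the indicator
vectors of $W_1,\dots,W_t$. Then $Z_0\ge0$, and the sum in~(b) is at least
$-Z_0-B$.

To bound $\E[Z_0]$, we replace the indicator vectors by the constant vector $q$,
one at a time. Consider the step that replaces $a_s$, and condition on the other
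weights. Maximizing first over $\phi_s$ turns the terms involving $a_s$ into
$\sum_ua_s(u)|\psi_u|$, where $\psi=A\sum_{r\ne s}a_r\phi_r$.
By~\eqref{eq:rademacher}, the expected decrease of $Z$ in this step is at most
\[
 2\,\E\max_{(\phi_r)_{r\ne s}}\sum_{u\in W_s}\epsilon_u\psi_u
 =2\sum_{r\ne s}\sum_{v\in\Omega}a_r(v)\,\E\Big|\sum_{u\in W_s}A_{uv}\epsilon_u\Big|
 \le2\sqrt d\,\sum_{r\ne s}\sum_{v\in\Omega}a_r(v),
\]
since the innermost sum has second moment $qtL=d$. Each $a_r$ has expected total
weight $n$. So the expected decrease over all $t$ steps is at most
$2t(t-1)n\sqrt d=4N/\sqrt d$. When all weights equal $q$, the expression being
maximized is
\[
 \frac{q^2}2\Big(\sum_s\phi_s^{\top}A\phi_s
 -\big(\textstyle\sum_s\phi_s\big)^{\top}A\big(\sum_s\phi_s\big)\displaystyle\Big)
 \le\frac{q^2}2\big(t\cdot tL+L\cdot t^2\big)|\Omega|=tnd=\frac{2N}{t-1}.
\]
Altogether, $\E[Z_0+B]\le\eta N/2$, while $\E|H|\ge(1-\eta/2)N>N/2$. Hence some
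outcome has $Z_0+B<\eta|H|$. For this outcome $H$ is nonempty and~(b) holds.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $\gamma\in[1,2]$ and $\varepsilon\in(0,1)$, there are an instance of the
\seflp and a feasible solution of program~\eqref{lp} with $F^*,C^*>0$ such that
every random nonempty set $S\subseteq F$ with $\E[f(S)]\le\gamma F^*$ satisfies
\[
 \sum_j\E[c(S,j)]\ge\big(1+(2-\gamma)^2-\varepsilon\big)\,C^* .
\]
\end{theorem}
\begin{proof}
Take the graph of Lemma~\ref{lem:graph} with $\eta=\varepsilon/4$. Each vertex is a
facility whose opening cost is its degree, and there is a city at the midpoint of
each edge. Open every facility to the extent $1/2$, and assign each city equally to
the ends of its edge. Then $F^*=|H|$ and $C^*=|H|/2$.

Let $U$ be the number of edges with no end in $S$. By~(a), the connection cost of
$S$ is at least $(|H|+4U)/2$. Let $\lambda=1-\gamma/2$. Applying~(b) to
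$\phi(u)=\mathbf{1}[u\notin S]-\lambda$, we get
\[
 U-\lambda\big(2|H|-f(S)\big)+\lambda^2|H|\ge-\eta|H| .
\]
As $2|H|-\E[f(S)]\ge2\lambda|H|$, it follows that $\E[U]\ge(\lambda^2-\eta)|H|$. So
the expected connection cost is at least $(1+4\lambda^2-4\eta)C^*$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Adding a centroid term to the definition of a neighborhood gives a
$1.771$-approximation for the \seflp, well below the threshold $2.04$ of general
squared metrics. We do not claim that this factor is optimal. By
Theorems~\ref{thm:rounding} and~\ref{thm:lower}, the best connection factor of a
rounding that preserves the expected opening cost lies between $2$ and $8/3$, and
its exact value is open. Theorem~\ref{thm:lower} is a statement about
program~\eqref{lp}, and is not a hardness result. Finally, for $k$-means,
Algorithm~$R$ respects the bound on the number of centers only in expectation. The
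rounding of~\cite{B1} was converted in~\cite{B2} into an algorithm that opens at
most $k$ centers, at a loss of $1+\varepsilon$. We have not carried out such a
conversion for balanced neighborhoods; it would give an
$(8/3+\varepsilon)$-approximation for Euclidean $k$-means.

\begin{thebibliography}{99}\small

\bibitem{Anand} A.~Anand, M.~Charikar, V.~Cohen-Addad, R.~Gao, F.~Grandoni, E.~Lee,
A.~Sharma, and E.~van Wijland. Spectral dual fitting for $k$-means.
arXiv:2607.14654, 2026.

\bibitem{Ball} K.~Ball. Markov chains, Riesz transforms and Lipschitz maps.
\emph{Geom. Funct. Anal.}, 2:137--172, 1992.

\bibitem{BHHS} B.~Barak, M.~Hardt, T.~Holenstein, and D.~Steurer. Subsampling
mathematical relaxations and average-case complexity. In \emph{Proc. SODA}, 2011.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration
Inequalities}. Oxford University Press, 2013.

\bibitem{B1} J.~Byrka, Y.~Guo, Y.~Hu, S.~Li, C.~Wan, and Z.~Wang. $k$-Clustering via
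iterative randomized rounding. arXiv:2604.06046, 2026.

\bibitem{B2} J.~Byrka, Y.~Guo, Y.~S.~Hu, S.~Li, Y.~Shin, P.~Vajanopath, C.~Wan, and
Z.~Wang. Iterative randomized rounding for $k$-median in general and Euclidean
metrics. arXiv:2610.31229, 2026.

\bibitem{CG} M.~Charikar and S.~Guha. Improved combinatorial algorithms for facility
location problems. \emph{SIAM J. Comput.}, 34:803--824, 2005.

\bibitem{CS} F.~A.~Chudak and D.~B.~Shmoys. Improved approximation algorithms for
the uncapacitated facility location problem. \emph{SIAM J. Comput.}, 33:1--25, 2003.

\bibitem{FS} U.~Feige and G.~Schechtman. On the optimality of the random hyperplane
rounding technique for MAX CUT. \emph{Random Structures Algorithms}, 20:403--440,
2002.

\bibitem{FMMP} C.~G.~Fernandes, L.~A.~A.~Meira, F.~K.~Miyazawa, and
L.~L.~C.~Pedrosa. A systematic approach to bound factor-revealing LPs and its
application to the metric and squared metric facility location problems.
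arXiv:1111.1672, 2011.

\bibitem{GK} S.~Guha and S.~Khuller. Greedy strikes back: improved facility location
algorithms. \emph{J. Algorithms}, 31:228--248, 1999.

\bibitem{HMM} M.~Hajiaghayi, M.~Mahdian, and V.~Mirrokni. Metric facility location
at the approximation threshold. arXiv:2611.35229, 2026.

\bibitem{JV} K.~Jain and V.~V.~Vazirani. Approximation algorithms for metric
facility location and $k$-median problems using the primal-dual schema and
Lagrangian relaxation. \emph{J. ACM}, 48:274--296, 2001.

\bibitem{KTK} M.~K.~Kozlov, S.~P.~Tarasov, and L.~G.~Khachiyan. The polynomial
solvability of convex quadratic programming. \emph{USSR Comput. Math. Math. Phys.},
20(5):223--228, 1980.

\bibitem{LS} E.~Lee and K.~Shin. Facility location on high-dimensional Euclidean
spaces. In \emph{Proc. ITCS}, 70:1--70:21, 2025.

\bibitem{Li} S.~Li. A 1.488 approximation algorithm for the uncapacitated facility
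location problem. \emph{Inform. and Comput.}, 222:45--58, 2013.

\bibitem{MYZ} M.~Mahdian, Y.~Ye, and J.~Zhang. Approximation algorithms for metric
facility location problems. \emph{SIAM J. Comput.}, 36:411--432, 2006.

\bibitem{OAI} OpenAI. The approximation threshold for metric $k$-median. Preprint,
\texttt{github.com/openai/math}, 2026.

\end{thebibliography}

\appendix

\section{The scalar inequality}\label{app:scalar}

The following calculation completes the proof of Lemma~\ref{lem:main}.

\begin{lemma}
Let $0<m\le1$ and $\theta=25m/216$. Then the function in~\eqref{eq:Gamma} satisfies
$\Gamma(m)<0$.
\end{lemma}
\begin{proof}
Since $m\le1$ and $675/964>7/10$,
\[
 \frac{27}{4(1+\theta)}=\frac{27}4\Big(1-\frac{25m}{216+25m}\Big)
 \le\frac{27}4-\frac{675}{964}\,m\le\frac{27}4-\frac7{10}\,m .
\]
Since $m(8-m)\le6m+1$,
\[
 \frac{(1+\theta)(8-m)}3=\frac{8-m}3+\frac{25}{648}\,m(8-m)
 \le\frac83+\frac{25}{648}-\frac{11}{108}\,m .
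\]
We have $\frac{27}4+\frac83+\frac{25}{648}-7-\frac{25}{24}=\frac{229}{162}$ and
$\frac7{10}+\frac{11}{108}>\frac45$. By the inequality of arithmetic and geometric
means,
\[
 \Gamma(m)\le\frac{229}{162}-\frac{4m}5-\frac5{8m}\le\frac{229}{162}-\sqrt2 .
\]
This is negative, because $229^2=52441<52488=2\cdot162^2$.
\end{proof}

\end{document}
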